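# A short proof of the Dadarlat–Pennig theorem on Clifford-graded bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadarlat and Pennig classified the bundles with fibre $\mathbb C\ell_n\otimes D\otimes\mathcal K$, for $D$ strongly self-absorbing, and compared them with ungraded bundles with fibre $D\otimes\mathcal O_\infty\otimes\mathcal K$. We give a short proof. It consists of a formal cancellation argument, a change of generators in $\mathbb C\ell_3$, and evaluation of automorphisms at one projection.

## 1. The theorem

All C\*-algebras are separable, nuclear and $\mathbb Z/2$-graded. Homomorphisms, automorphisms and bundles respect gradings. Spaces of homomorphisms carry the point-norm topology. The tensor product and its flip are the graded ones.

The Clifford algebra $\mathbb C\ell_n$ is generated by anticommuting odd self-adjoint unitaries $c_1,\dots,c_n$. Let $D$ be a strongly self-absorbing C\*-algebra, possibly $\mathbb C$, and let $\mathcal K$ be the compact operators on $\ell^2$. Both are trivially graded. Put
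$$A=D\otimes\mathcal K,\qquad P_n=\mathbb C\ell_n\otimes A,\qquad P=P_1,\qquad U=P_2 .$$

Let $\mathcal I$ be the category of the sets $\{1,\dots,n\}$, $n\ge0$, and injections. A *commutative $\mathcal I$-monoid* is a functor $M$ from $\mathcal I$ to spaces with natural products $M(m)\times M(n)\to M(m+n)$ that are associative, unital, and commutative up to the block permutation. It determines a $\Gamma$-space $\Gamma(M)$, hence a connective spectrum.

Every graded C\*-algebra $W$ gives an example,
$$G_W(n)=\operatorname{Aut}(W^{\otimes n}).$$
The product is $\otimes$, and injections act by inserting identities and permuting factors. For any algebra $C$, tensoring with identities gives a morphism $T_C\colon G_W\to G_{C\otimes W}$. As in [DP], the cohomology theories $E_D^*$ and $\hat E_D^*$ are those of $G_A$ and $G_P$.

Let $\beta\colon H^2(X;\mathbb Z/2)\to H^3(X;\mathbb Z)$ be the Bockstein map. Let $j\colon H^3(X;\mathbb Z)=E^1_{\mathbb C}(X)\to E^1_D(X)$ be induced by $\mathbb C\to D$; on bundles it is tensoring with $D$.

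**Theorem.** *Let $X$ be a CW complex.*

**(a)** *For $n\ge1$, the groups $\operatorname{Aut}(P_n)$ and their classifying spaces are infinite loop spaces. Tensoring with $\mathrm{id}_{\mathbb C\ell_1}$ is an equivalence of infinite loop spaces $\operatorname{Aut}(P_n)\to\operatorname{Aut}(P_{n+1})$.*

**(b)** *The isomorphism classes of locally trivial bundles over $X$ with fibres among the $P_n$, $n\geq1$, form a group under $\otimes$. This group is isomorphic to $H^0(X;\mathbb Z/2)\oplus\hat E^1_D(X)$.*

**(c)** *The group $\hat E^1_D(X)$ is naturally isomorphic to $H^1(X;\mathbb Z/2)\times_{tw}E^1_D(X)$, the product set with the law*
$$(w,x)(w',x')=\bigl(w+w',\ x+x'+j\beta(w\cup w')\bigr).$$

**(d)** *If $D\ne\mathbb C$ is stably finite, then $\hat E_D^*\cong E^*_{D\otimes\mathcal O_\infty}$ as cohomology theories. Hence*
$$E^1_{D\otimes\mathcal O_\infty}(X)\cong H^1(X;\mathbb Z/2)\times_{tw}E^1_D(X).$$

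**(e)** *If $D\ne\mathbb C$, the action of $G_P$ on the ring spectrum $KU^D$ gives a map from $\Gamma(G_P)$ to the $\Gamma$-space of units of $KU^D$. On spectra it induces isomorphisms on $\pi_k$ for $k>0$, and the multiplication map $\{\pm1\}\times K_0(D)^\times_+\to K_0(D)^\times$ on $\pi_0$. It is an equivalence if $D$ is stably finite.*

### Previous work

The case $D=\mathbb C$ of (b) and (c) goes back to Donovan–Karoubi [DK] and Parker [Pa]. Its relation to Picard spectra of K-theory is studied in [BLM] and [AS].

The general theorem is due to Dadarlat and Pennig [DP]. Parts (b), (c), (d) and (e) are their Theorems 1.1, 1.2, 1.3 and 1.5. All numbers and comparisons refer to the arXiv version. I know of no other proof; the sequel [DMP] quotes theirs.

Theorems 1.1–1.3 of [DP] assume that $X$ is finite and that $D$ is stably finite and satisfies the UCT. We do not use the UCT. The condition $D\neq\mathbb C$ in (e) is not written in [DP, Theorem 1.5], but it is necessary: $\pi_4\operatorname{Aut}(\mathcal K)=0$, whereas $\pi_4\,gl_1(KU)=\mathbb Z$.

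### What is new

The new contribution is the proof, which replaces each of the three main steps of [DP].

1. **Independence of $n$.** The original proof determines $\operatorname{Aut}(P_2)$ by matrix calculations, uses contractibility of the unitary group of a multiplier algebra, and treats the two parities separately. It then verifies stability and "compatible inverses" (3.2–3.5 and 5.2–5.3 there). We use only that $\mathbb C\ell_1$ is a tensor factor of $U$. The group $\operatorname{Aut}(P_2)$ is never computed.

2. **The group law.** The original proof constructs a map of $\mathcal I$-monoids to $\pi_0$ and a group extension. It finds the cocycle for $D=\mathbb C$ from Stiefel–Whitney classes and Plymen's theorem on Clifford bundles, and then transfers it to $D$ (6.1–6.7 there). We multiply two bundles directly.

3. **The comparison with $\mathcal O_\infty$.** The original proof passes through the ring spectrum $KU^D$, its Bott maps, the main theorem of [DP2], and part (e). Our proof of (d) uses none of these. It maps both sides to a space of virtual projections by evaluation. Part (e) is a second application of the same lemma.

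No result of [DP] is assumed. We retain, and prove, two of its elementary observations: Lemma 4 below and the loop reversal in §6. The homotopy in Proposition 2 is the device of [DP1, Lemma 2.2], also used in [DP]. The cocycle in §4 is the classical one for a quaternion algebra; compare [Wa] and [DK].

## 2. Quoted results

We use four earlier results, none of which concerns graded automorphism groups. The main analytic input is (Q3), on which the original proof also rests.

**(Q1) The infinite loop machine** ([Se]; [Sch, Lemma 2.1 and §5.2]; [DP2, Theorem 3.6]). The underlying space of $\Gamma(M)$ is the monoid $M_{h\mathcal I}=\operatorname{hocolim}_{\mathcal I}M$. Call $M$ *grouplike* if $\pi_0M_{h\mathcal I}$ is a group. Call $M$ *stable* if every injection between nonempty sets induces a weak equivalence.

If $M$ is stable, then $M(n)\to M_{h\mathcal I}$ is a weak equivalence for $n\ge1$. If $M$ is also grouplike, then $M(1)$ is naturally weakly equivalent to the infinite loop space of the spectrum of $M$.

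If $G_W$ is stable, its delooping is given by the commutative $\mathcal I$-monoid $n\mapsto BG_W(n)$. Its first cohomology group is therefore the set of isomorphism classes of $W$-bundles. Addition is defined by $BG_W(1)^2\to BG_W(2)\xleftarrow{\simeq}BG_W(1)$, that is,
$$x+y=z\iff x\otimes y\cong W\otimes z. \tag{1}$$
(The groups in [DP2] are assumed well-pointed and of CW type. Replacing each group by the realization of its singular complex achieves this.)

**(Q2) Strongly self-absorbing algebras** ([TW], [DW], [Wi]; see [DP1, §§2.1–2.2]). The algebra $D$ is simple. There is a path of unital homomorphisms $D\to D\otimes D$, $t\in[0,1]$, which starts at $d\mapsto1\otimes d$ and consists of isomorphisms for $t>0$.

If $D\ne\mathbb C$ is stably finite, it is $\mathcal Z$-stable and has a unique tracial state $\tau$. By [R, §4], projections $r,r'\in A$ with $\tau(r')<\tau(r)$ then satisfy $r'\precsim r$.

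The algebra $D\otimes\mathcal O_\infty$ is strongly self-absorbing and purely infinite, and $\mathbb C\to\mathcal O_\infty$ is a KK-equivalence. For a purely infinite simple algebra, every element of $K_0$ is the class of a nonzero projection [Cu].

**(Q3) Ungraded automorphisms** ([DP1, Theorems 2.18 and 2.22]). The group $K_0(D)$ is a ring, with $xy=z$ when the external products $x\times y$ and $1\times z$ agree. Let $K_0(D)^\times_+$ be the set of units represented by nonzero projections. Put $e=1\otimes e_{11}\in A$. If $D\ne\mathbb C$, then $\alpha\mapsto[\alpha(e)]$ induces bijections
$$\pi_0\operatorname{Aut}(A)\to K_0(D)_+^\times,$$
$$\pi_k(\operatorname{Aut}(A),\mathrm{id})\to\{x\in K_0(C(S^k)\otimes D):x|_{\rm pt}=1\}\qquad(k\ge1).$$

**(Q4) The spectral picture of $K_0$** ([T, Theorem 4.7]; [HG, Lecture 1]). Let $\mathcal S=C_0(\mathbb R)$, graded by even and odd functions. It has a coassociative, cocommutative comultiplication $\Delta$ with counit $f\mapsto f(0)$. For homomorphisms out of $\mathcal S$, put $\varphi*\varphi'=(\varphi\otimes\varphi')\Delta$. An even projection $r$ defines a homomorphism $\langle r\rangle\colon f\mapsto f(0)r$, and $\langle r\rangle*\varphi=r\otimes\varphi(\cdot)$.

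Put $q=\frac12(1+ic_1c_2)\in\mathbb C\ell_2$. For a unital, trivially graded algebra $C$, direct sum makes $\operatorname{Hom}(\mathcal S,\mathbb C\ell_2\otimes C\otimes\mathcal K)$ a homotopy-associative H-space. Its $\pi_0$ is naturally the group $K_0(C)$, with
$$\langle q\otimes r\rangle\mapsto[r],\qquad\langle(1-q)\otimes r\rangle\mapsto-[r].$$
The operation $*$ induces the external product.

## 3. Cancellation: proof of (a) and (b)

In $\mathbb C\ell_3$ put
$$\omega=ic_1c_2c_3,\qquad u=ic_1c_3,\qquad v=ic_2c_3 .$$
These are self-adjoint unitaries. The element $\omega$ is odd and central. The elements $u,v$ anticommute and generate the even part. Hence
$$\mathbb C\ell_3=C^*(\omega)\otimes C^*(u,v)\cong\mathbb C\ell_1\otimes M_2, \tag{2}$$
with $M_2$ trivially graded. Since $A\otimes A\cong A\cong M_2\otimes A$, we get
$$P_m\otimes P_n\cong P_{m+n}\quad(m,n\ge0),\qquad P_{n+2}\cong P_n\quad(n\ge1). \tag{3}$$

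Put $\hat e=q\otimes e\in U$. In the next two statements, $(V,p)$ is either $(A,e)$ or $(U,\hat e)$.

**Lemma 1.** *If $W\cong V\otimes W$, there is a path of homomorphisms $\psi_t\colon W\to V\otimes W$, $t\in[0,1]$, such that $\psi_0(y)=p\otimes y$ and $\psi_t$ is an isomorphism for $t>0$.*

*Proof.* It suffices to treat $W=V$, since we can then tensor with $\mathrm{id}_W$.

The algebra $\mathbb C\ell_2$ is $M_2$ with grading operator $2q-1$. So $V=D\otimes\mathcal K(H)$, where $H$ is a graded Hilbert space whose nonzero homogeneous parts are infinite-dimensional. The projection $p$ is $1$ tensored with the projection onto an even unit vector $\xi$. Also $\mathcal K(H)\otimes\mathcal K(H)=\mathcal K(H\otimes H)$.

Consider the isometry $J_0\colon H\to H\otimes H$, $\zeta\mapsto\xi\otimes\zeta$. On each nonzero homogeneous part we may identify it with the inclusion $L^2[0,1]\subset L^2[0,2]$. For $t>0$, let $J_t$ be the unitary induced by fixing $[0,1-t]$ and stretching $[1-t,1]$ linearly onto $[1-t,2]$. Then $(J_t)_{t\in[0,1]}$ is a strongly continuous path of even isometries, so $\operatorname{Ad}J_t$ is point-norm continuous on $\mathcal K(H)$. Tensor this path with the one in (Q2). ∎

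**Proposition 2.** *If $W\cong V\otimes W$ and $C\otimes C'\cong V$, then $T_C\colon\operatorname{Aut}(W)\to\operatorname{Aut}(C\otimes W)$ is a homotopy equivalence.*

*Proof.* We first treat $T_V$. Define $h_t(\alpha)\in\operatorname{Aut}(W)$ by
$$\psi_t\circ h_t(\alpha)=(\mathrm{id}_V\otimes\alpha)\circ\psi_t .$$
Thus $h_0$ is the identity, and $h_1$ is $T_V$ followed by a homeomorphism. Since $\psi_t$ is isometric,
$$\|h_t(\alpha)y-h_{t_0}(\alpha_0)y\|=\|(\mathrm{id}\otimes\alpha)\psi_t(y)-\psi_t(h_{t_0}(\alpha_0)y)\|.$$
The right side is continuous in $(t,\alpha)$ and vanishes at $(t_0,\alpha_0)$. So $h$ is a homotopy, and $T_V$ is a homotopy equivalence. The same holds with $C\otimes W$ in place of $W$, since $C\otimes W$ also absorbs $V$.

Now consider
$$\operatorname{Aut}(W)\xrightarrow{T_C}\operatorname{Aut}(C\otimes W)\xrightarrow{T_{C'}}\operatorname{Aut}(C'\otimes C\otimes W)\xrightarrow{T_C}\operatorname{Aut}(C\otimes C'\otimes C\otimes W).$$
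Each composite of two consecutive arrows is isomorphic to a map $T_V$, so it is a homotopy equivalence. The middle arrow therefore has both a left and a right homotopy inverse. Hence it is a homotopy equivalence, and so is the first arrow. ∎

**Corollary 3.** *For every $n\ge0$, the $\mathcal I$-monoid $G_{P_n}$ is stable and grouplike.*

*Proof.* Take $V=A$ if $n=0$, and $V=U$ otherwise. By (3), Proposition 2 applies to $C=C'=P_n$ and $W=P_n^{\otimes m}$ for $m\ge1$. Permutations act by homeomorphisms, so $G_{P_n}$ is stable.

Given $\alpha\in\operatorname{Aut}(P_n)$, stability provides $\alpha'$ with $\mathrm{id}\otimes\alpha'$ homotopic to $\alpha^{-1}\otimes\mathrm{id}$. Then $\alpha\otimes\alpha'$ is homotopic to the identity. ∎

**Proof of (a).** Corollary 3 and (Q1) give the infinite loop structures. The morphism $T_{\mathbb C\ell_1}\colon G_{P_n}\to G_{P_{n+1}}$ is a homotopy equivalence at level $1$ by Proposition 2, because $\mathbb C\ell_1\otimes P=U$. ∎

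**Proof of (b).** We may assume that $X$ is connected. By (3) the fibre is $P$ or $U$. These are not isomorphic, since only $U$ is simple as a C\*-algebra. So the commutative semigroup in (b) is a disjoint union $\mathcal B=\mathcal B_P\sqcup\mathcal B_U$.

Let $\theta$ be the class of the trivial $P$-bundle. Multiplication by $\theta$ is induced by $T_P$ on structure groups. By Proposition 2 it gives bijections $\mathcal B_P\to\mathcal B_U$ and $\mathcal B_U\to\mathcal B_P$, so $\theta$ can be cancelled. Since $\theta^3=\theta$, it follows that $\theta^2$ is an identity element of $\mathcal B$.

By (1), $\hat E^1_D(X)$ is the set $\mathcal B_P$ with the addition
$$x+y=xy\theta. \tag{4}$$
The map $\mathbb Z/2\times\hat E^1_D(X)\to\mathcal B$, $(k,x)\mapsto\theta^{k+1}x$, is a bijection. It is multiplicative by (4). ∎

The same cancellation, applied to $A\otimes A\cong A$, recovers the fact that addition in $E^1_D(X)$ is the tensor product of $A$-bundles.

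## 4. The group law: proof of (c)

**Lemma 4.** *There is an isomorphism of topological groups $\operatorname{Aut}(P)\cong\{\pm1\}\times\operatorname{Aut}(A)$. The pair $(s,\alpha)$ acts by $c_1\mapsto sc_1$ on $\mathbb C\ell_1$ and by $\alpha$ on $A$.*

*Proof.* An automorphism of $P=A\oplus c_1A$ restricts to an automorphism $\alpha$ of the even part $A$. It sends the multiplier $c_1$ to an odd central self-adjoint unitary of $\mathbb C\ell_1\otimes M(A)$. Since $A$ is simple, the centre of $M(A)$ is $\mathbb C$, so this unitary is $sc_1$ with $s=\pm1$. Both $\alpha$ and $s$ depend continuously on the automorphism, and conversely. ∎

Let $w\in H^1(X;\mathbb Z/2)$ be represented by a Čech cocycle $(a_{\lambda\mu})$. Write $\mathbb C\ell(w)$ for the $\mathbb C\ell_1$-bundle with transition functions $c_1\mapsto(-1)^{a_{\lambda\mu}}c_1$. By Lemma 4,
$$H^1(X;\mathbb Z/2)\times E^1_D(X)\to\hat E^1_D(X),\qquad(w,x)\mapsto\mathbb C\ell(w)\otimes x$$
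is a natural bijection. By (4), the sum of the images of $(w,x)$ and $(w',x')$ is
$$\bigl(\mathbb C\ell(w)\otimes\mathbb C\ell(w')\otimes\mathbb C\ell_1\bigr)\otimes x\otimes x'\otimes A. \tag{5}$$

Represent $w'$ by $(b_{\lambda\mu})$ on the same cover. The bracket in (5) is a $\mathbb C\ell_3$-bundle whose transition functions act by
$$\omega\mapsto(-1)^{a_{\lambda\mu}+b_{\lambda\mu}}\omega,\qquad u\mapsto(-1)^{a_{\lambda\mu}}u,\qquad v\mapsto(-1)^{b_{\lambda\mu}}v .$$
By (2) it is $\mathbb C\ell(w+w')\otimes Q$. Here $Q$ is the trivially graded $M_2$-bundle with transition functions $\operatorname{Ad}g_{\lambda\mu}$, where $g_{\lambda\mu}=u^{b_{\lambda\mu}}v^{a_{\lambda\mu}}$. Since $u^2=v^2=1$ and $uv=-vu$,
$$g_{\lambda\mu}\,g_{\mu\nu}=(-1)^{a_{\lambda\mu}b_{\mu\nu}}\,g_{\lambda\nu}.$$

The exponent is the Čech cocycle of $w\cup w'$. By definition, the Dixmier–Douady class of $Q\otimes\mathcal K$ is the image of this scalar cocycle under the connecting map of $0\to\mathbb Z\to\mathbb R\to\mathbb T\to0$. On cocycles with values $\pm1$, that connecting map is $\beta$. Hence $Q\otimes A$ has class $j\beta(w\cup w')$ in $E^1_D(X)$.

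So (5) is the image of $\bigl(w+w',\,x+x'+j\beta(w\cup w')\bigr)$. ∎

## 5. Evaluation at a projection: proof of (d)

Put
$$F_D(n)=\operatorname{Hom}(\mathcal S,U^{\otimes n}).$$
Let injections act by inserting $\hat e$ and permuting factors. With the product $*$, this is a commutative $\mathcal I$-monoid by (Q4).

The maps $\gamma\mapsto\langle\gamma(\hat e^{\otimes n})\rangle$ form a morphism $G_U\to F_D$. Indeed, $\hat e^{\otimes n}$ is fixed by permutations, and $\langle r\rangle*\langle r'\rangle=\langle r\otimes r'\rangle$. Composing with $T_{\mathbb C\ell_1}\colon G_P\to G_U$ gives a morphism $\kappa\colon G_P\to F_D$.

With $F=F_D$, it has the following three properties.

**(F1)** *$F$ is stable.*

By Lemma 1, the insertion $U^{\otimes n}\to U^{\otimes(n+1)}$ is homotopic to an isomorphism for $n\ge1$.

**(F2)** *$F(1)$ is a homotopy-associative H-space, and $[Y,F(1)]\cong K_0(C(Y)\otimes D)$ as groups, naturally in finite complexes $Y$. For $Y$ a point, the $\mathcal I$-monoid product corresponds to multiplication in $K_0(D)$.*

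This is (Q4) with $C=C(Y)\otimes D$. For the last assertion, the product of $x,y\in\pi_0F(1)$ is the $z$ with $x*y=\langle\hat e\rangle*z$, that is, with $x\times y=1\times z$.

**(F3)** *For $s=\pm1$ and $\alpha\colon Y\to\operatorname{Aut}(A)$, the map $\kappa(s,\alpha)\colon Y\to F(1)$ has class $s[\alpha(e)]$.*

On $U=\mathbb C\ell_1\otimes P$, the automorphism $\mathrm{id}\otimes(s,\alpha)$ fixes $c_1$ and sends $c_2$ to $sc_2$. So it sends $\hat e$ to $q\otimes\alpha(e)$ if $s=1$, and to $(1-q)\otimes\alpha(e)$ if $s=-1$. Now apply (Q4).

For any stable $F$, let $F^\times\subset F$ consist of the path components that are invertible in $\pi_0F_{h\mathcal I}$. It is a stable, grouplike commutative $\mathcal I$-monoid.

**Lemma 5.** *Let $D\ne\mathbb C$, and let $\kappa\colon G_P\to F$ be any morphism of commutative $\mathcal I$-monoids satisfying (F1)–(F3).*

1. *The morphism $\kappa$ takes values in $F^\times$. On spectra it induces isomorphisms on $\pi_k$ for $k>0$, and the multiplication map $\{\pm1\}\times K_0(D)_+^\times\to K_0(D)^\times$ on $\pi_0$.*
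2. *If $D$ is stably finite, then $G_P\to F^\times$ induces an equivalence of spectra.*
3. *If $D$ is purely infinite, then the composite $G_A\to G_P\to F^\times$ induces an equivalence of spectra.*

*Proof.* 1. Since $G_P$ is grouplike, $\kappa$ takes values in $F^\times$. By (Q1), we may compute homotopy groups at level $1$.

By (F2), $F(1)$ is a homotopy-associative H-space whose $\pi_0$ is a group. So in each component, based and free homotopy classes of maps from spheres coincide. Hence, for $k\ge1$,
$$\pi_k\bigl(F(1),\kappa(\mathrm{id})\bigr)=\{x\in K_0(C(S^k)\otimes D):x|_{\rm pt}=1\}.$$
Also $\pi_0F^\times(1)=K_0(D)^\times$. The claim now follows from Lemma 4, (F3) and (Q3).

2\. The trace induces a unital ring homomorphism $\tau_*\colon K_0(D)\to\mathbb R$, as one sees by applying $\tau\otimes\tau$ to $x\times y=1\times z$. So $\tau_*(x)\ne0$ for every unit $x$. By the comparison property in (Q2), $x$ lies in $K_0(D)^\times_+$ exactly when $\tau_*(x)>0$. Thus exactly one of $x,-x$ lies in $K_0(D)_+^\times$, and the map on $\pi_0$ is bijective.

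3\. By Lemma 4, $\operatorname{Aut}(A)$ and $\operatorname{Aut}(P)$ have the same identity component. On $\pi_0$ the composite is the inclusion $K_0(D)_+^\times\subset K_0(D)^\times$, which is an equality by (Q2). ∎

**Proof of (d).** Put $D'=D\otimes\mathcal O_\infty$. The map $d\mapsto d\otimes1$ induces a morphism $F_D\to F_{D'}$. Since $D\to D'$ is a KK-equivalence, (Q4) shows that this morphism is a weak equivalence at level $1$. By Lemma 5, the two outer arrows in
$$G_P\longrightarrow F_D^\times\longrightarrow F_{D'}^\times\longleftarrow G_{D'\otimes\mathcal K}$$
also induce equivalences of spectra. Hence $\hat E_D^*\cong E_{D'}^*$. The formula for $E^1_{D'}(X)$ follows from (c). ∎

## 6. The units of K-theory: proof of (e)

Recall the commutative symmetric ring spectrum $KU^D$ of [DP2, §4.1]. Its spaces are $KU^D_n=\operatorname{Hom}(\mathcal S,P^{\otimes n})$, based at $0$, and its product is $*$. A projection $r\in A$ defines a loop $b_r\in\Omega KU_1^D$ by
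$$b_r(t)(f)=f(tc_1)\otimes r,\qquad t\in\mathbb R\cup\{\infty\}.$$
The unit maps of $KU^D$ are the $\Sigma_n$-equivariant maps $\eta_n=b_e*\dots*b_e\colon S^n\to KU^D_n$. The spaces $F(n)=\Omega^nKU_n^D$ form a commutative $\mathcal I$-monoid, and $\Gamma(F^\times)$ is by definition the $\Gamma$-space of units.

Bott periodicity ([HG, Lecture 1]; [DP2, Theorem 4.2]; [DMP, Lemma 2.1]) says that $F$ is stable and that $r\mapsto b_r$ induces a natural ring isomorphism $K_0(C(Y)\otimes D)\to[Y,\Omega KU_1^D]$. This gives (F1) and (F2).

The map in (e) is $\kappa(\alpha)=\alpha\circ\eta_n$ for $\alpha\in G_P(n)$. It is a morphism of $\mathcal I$-monoids because $\eta_n$ is equivariant and
$$(\alpha\circ\eta_m)*(\alpha'\circ\eta_n)=(\alpha\otimes\alpha')\circ\eta_{m+n}.$$
At level $1$ we have $\kappa(s,\alpha)(t)=b_{\alpha(e)}(st)$. Reversing a loop negates its class, so (F3) holds. Parts 1 and 2 of Lemma 5 now give (e). ∎

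## References

- [AS] D. Aretz, L. Stehouwer, *Super K-theory and group completion*, arXiv:2609.02407.
- [BLM] J. Beardsley, K. Luecke, J. Morava, *Brauer–Wall groups and truncated Picard spectra of K-theory*, arXiv:2306.10112.
- [Cu] J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981), 181–197.
- [DK] P. Donovan, M. Karoubi, *Graded Brauer groups and K-theory with local coefficients*, Publ. Math. IHÉS 38 (1970), 5–25.
- [DMP] M. Dadarlat, J. E. McClure, U. Pennig, *Computing cohomology groups that classify bundles of strongly self-absorbing C\*-algebras*, J. Topol. Anal., doi:10.1142/S1793525324500110; arXiv:2302.08028.
- [DP] M. Dadarlat, U. Pennig, *Bundles of strongly self-absorbing C\*-algebras with a Clifford grading*, J. Math. Soc. Japan, doi:10.2969/jmsj/92259225; arXiv:2210.16360.
- [DP1] M. Dadarlat, U. Pennig, *A Dixmier–Douady theory for strongly self-absorbing C\*-algebras*, J. Reine Angew. Math. 718 (2016), 153–181.
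- [DP2] M. Dadarlat, U. Pennig, *Unit spectra of K-theory from strongly self-absorbing C\*-algebras*, Algebr. Geom. Topol. 15 (2015), 137–168.
- [DW] M. Dadarlat, W. Winter, *On the KK-theory of strongly self-absorbing C\*-algebras*, Math. Scand. 104 (2009), 95–107.
- [HG] N. Higson, E. Guentner, *Group C\*-algebras and K-theory*, in Noncommutative Geometry, Lecture Notes in Math. 1831, Springer, 2004, 137–251.
- [Pa] E. M. Parker, *The Brauer group of graded continuous trace C\*-algebras*, Trans. Amer. Math. Soc. 308 (1988), 115–132.
- [R] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004), 1065–1084.
- [Sch] C. Schlichtkrull, *Units of ring spectra and their traces in algebraic K-theory*, Geom. Topol. 8 (2004), 645–673.
- [Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.
- [T] J. Trout, *On graded K-theory, elliptic operators and the functional calculus*, Illinois J. Math. 44 (2000), 294–309.
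- [TW] A. S. Toms, W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007), 3999–4029.
- [Wa] C. T. C. Wall, *Graded Brauer groups*, J. Reine Angew. Math. 213 (1964), 187–199.
- [Wi] W. Winter, *Strongly self-absorbing C\*-algebras are $\mathcal Z$-stable*, J. Noncommut. Geom. 5 (2011), 253–264.
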